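\documentclass[a4paper,12pt]{amsart}

\usepackage[sc]{mathpazo}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]

\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\e{\mathrm{e}}
\def\ii{\mathrm{i}}
\def\one{\mathbf{1}}
\def\Op{\operatorname{Op}}
\def\vol{\operatorname{vol}}
\def\dist{\operatorname{dist}}

\title[Orthogonality and Bloch Eigenmodes for Point Scatterers]{Orthogonality and Momentum Localisation of Bloch Eigenmodes for Point Scatterers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the Bloch modes, at a fixed quasimomentum, of a cubic lattice of point scatterers in $\RR^3$. Griffin proved under a Diophantine hypothesis that, along a subsequence of density arbitrarily close to one, these modes equidistribute in position and partially localise in momentum. We give a short proof based on the orthogonality of the eigenfunctions, which needs neither a pair correlation theorem nor a lattice point remainder estimate. It shows in addition that rational independence of the quasimomentum is enough, and that along a subsequence of density at least $1-\epsilon$ every limit measure puts a proportion at least $\epsilon/4$ of its mass on a single direction.
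\end{abstract}

\maketitle

\section{Introduction}

A basic question about a quantum system is whether its high energy eigenfunctions spread evenly over phase space or concentrate on some part of it. Point scatterers, whose use as a model of a crystal goes back to Kronig and Penney \cite{KP}, are a good test case because their eigenfunctions are explicit. We study the formal operator
\begin{align}
-\Delta+c\sum_{\gamma\in2\pi\ZZ^3}\delta_{x_0+\gamma}
\end{align}
on $\RR^3$. Floquet-Bloch theory splits it into operators on the torus, each with a single scatterer, indexed by the quasimomentum $k$.

Much is known when $k=0$. In two dimensions Rudnick and Uebersch\"ar \cite{RU} proved equidistribution in position for a density one sequence of perturbed eigenfunctions. Kurlberg and Uebersch\"ar then showed that the momentum typically equidistributes on the square torus \cite{KU1} and localises on Diophantine rectangular tori \cite{KU2}. On the cubic three-torus Yesha \cite{Y1,Y2} proved equidistribution in position for all perturbed eigenfunctions and in phase space for almost all of them, while Kurlberg and Rosenzweig \cite{KR} found sparse exceptional sequences.

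Nonzero quasimomentum was treated by Griffin \cite{G}. For $1,k_1,k_2,k_3$ rationally independent he proved equidistribution in position along a density one sequence. Assuming also that $k$ is Diophantine of type $\kappa<2$, he proved partial localisation in momentum along a sequence of density at least $1-\epsilon$. His argument, like that of \cite[Section 4]{KU2}, works by showing that the unperturbed eigenvalues rarely cluster. This is deduced from Marklof's theorem \cite{M} on the pair correlation of inhomogeneous quadratic forms, which rests on Ratner's theory of unipotent flows and is the source of the Diophantine hypothesis. A Weyl law with a nontrivial remainder is also used, in order to truncate the eigenfunctions.

Here we prove both of Griffin's theorems with no information about clustering. The Fourier coefficients of the $i$th and $j$th Green's functions form two orthogonal vectors, whose difference has sum zero and has constant sign outside $|i-j|$ places. This forces one of the two vectors to have a large entry (Lemma \ref{lem:pair}), and localisation follows. The truncation is handled by Bessel's inequality (Lemma \ref{lem:bessel}). The only counting input is that a ball of large radius $R$ contains $\asymp R^3$ lattice points, and the Diophantine hypothesis disappears.

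Several ingredients come from earlier work on these models and on the billiard of \v{S}eba \cite{S}. Truncation to a spectral window is the strategy of \cite{RU}; see Verdasco \cite{V} for a recent version on general manifolds. The separation \eqref{eq:sep}, and its use to remove the nonzero position modes, are taken from \cite[Section 5]{G}. The derivation of orthogonality from the eigenvalue equation is standard. It appears for instance in Keating, Marklof and Winn \cite{KMW}, who also split such an equation by sign to estimate quasimodes, and who obtain localisation in terms of the ratios of neighbouring gaps. Aizenman, Shamis and Warzel \cite{ASW} study the ratio of $\ell^2$ and $\ell^\infty$ norms for vectors of the same shape with random levels, and exploit the slow variation of the contribution of distant levels. We have not found Lemmas \ref{lem:bessel} and \ref{lem:pair} in the literature. They require the coupling to be fixed, as it is in \cite{G}, and do not cover the arbitrary interlacing sequences allowed in \cite[Section 4]{KU2}.

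\section{Setup}

Let $\TT^3=\RR^3/2\pi\ZZ^3$, with Lebesgue measure. We assume throughout that $k\in\RR^3$ is such that $1,k_1,k_2,k_3$ are linearly independent over $\QQ$. The operator $-\Delta_k=-(\nabla+\ii k)^2$ acts on $\e^{\ii\langle\xi,x\rangle}$, $\xi\in\ZZ^3$, as multiplication by
\begin{align}
n(\xi)=|\xi+k|^2 .
\end{align}
For nonzero $\zeta\in\ZZ^3$ the difference $n(\xi+\zeta)-n(\xi)$ equals $2\langle k,\zeta\rangle$ plus the integer $2\langle\xi,\zeta\rangle+|\zeta|^2$. Hence
\begin{align}\label{eq:sep}
|n(\xi+\zeta)-n(\xi)|\geq d_\zeta:=\dist(2\langle k,\zeta\rangle,\ZZ)>0\qquad\text{for all }\xi\in\ZZ^3 .
\end{align}
In particular the numbers $n(\xi)$ are distinct, and we list them as $0<n_0<n_1<\cdots$. Counting lattice points in a ball to order of magnitude gives $n_j\asymp j^{2/3}$ for $j\geq1$, so $\sum_\xi n(\xi)^{-2}<\infty$.

A scatterer at $x_0\in\TT^3$ is defined by restricting $-\Delta_k$ to smooth functions vanishing near $x_0$ and choosing a self-adjoint extension. We recall the standard description of the result from \cite[Section 2]{G}; the general theory is in \cite{AK}. The nontrivial extensions are labelled by $\phi\in(-\pi,\pi)$. The perturbed eigenvalues are the roots $\lambda$ of
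\begin{align}\label{eq:eigen}
\sum_{\xi\in\ZZ^3}\left(\frac1{n(\xi)-\lambda}-\frac{n(\xi)}{n(\xi)^2+1}\right)=\tan(\phi/2)\sum_{\xi\in\ZZ^3}\frac1{n(\xi)^2+1},
\end{align}
and the corresponding normalised eigenfunctions are $g_\lambda=G_\lambda/\|G_\lambda\|$, where
\begin{align}
G_\lambda(x)=-\frac1{8\pi^3}\sum_{\xi\in\ZZ^3}\frac{\e^{\ii\langle\xi,x-x_0\rangle}}{n(\xi)-\lambda}.
\end{align}
The terms in \eqref{eq:eigen} are $O_\lambda(n(\xi)^{-2})$, so the series converge absolutely. The left side increases strictly from $-\infty$ to $+\infty$ between consecutive poles. For each $j\in\NN=\{1,2,\dots\}$ there is therefore exactly one root $\lambda_j$ with
\begin{align}\label{eq:interlace}
n_{j-1}<\lambda_j<n_j .
\end{align}
There is at most one further root, below $n_0$, which we may ignore.

We work with the real vectors $v_j,u_j\in\ell^2(\ZZ^3)$ given by
\begin{align}
v_j(\xi)=\frac1{n(\xi)-\lambda_j},\qquad u_j=\frac{v_j}{\|v_j\|_2},
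\end{align}
in terms of which
\begin{align}\label{eq:g}
g_{\lambda_j}(x)=-(2\pi)^{-3/2}\sum_{\xi\in\ZZ^3}u_j(\xi)\,\e^{\ii\langle\xi,x-x_0\rangle}.
\end{align}
For $i\neq j$ we have
\begin{align}\label{eq:key}
v_i(\xi)-v_j(\xi)=(\lambda_i-\lambda_j)\,v_i(\xi)v_j(\xi),\qquad \sum_{\xi\in\ZZ^3}\big(v_i(\xi)-v_j(\xi)\big)=0 .
\end{align}
The first identity is algebra, and the second is the difference of the equations \eqref{eq:eigen} for $\lambda_i$ and $\lambda_j$. Together they give $\langle v_i,v_j\rangle=0$, so the $u_j$ are orthonormal.

\section{Statement of Results}

Identify $S^*\TT^3$ with $\TT^3\times S^2$, which has volume $8\pi^3\cdot4\pi$, and write $\omega_\xi=(\xi+k)/|\xi+k|$. As in \cite{G,Y2}, a symbol $a\in C^\infty(S^*\TT^3)$ acts on $f=\sum_\xi\hat f(\xi)\e^{\ii\langle\xi,x\rangle}$ by
\begin{align}
(\Op(a)f)(x)=\sum_{\xi\in\ZZ^3}a(x,\omega_\xi)\hat f(\xi)\,\e^{\ii\langle\xi,x\rangle}.
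\end{align}
The density of a set $M\subset\NN$ is $\lim_{J\to\infty}\#(M\cap[1,J])/J$.

The first theorem is \cite[Theorem 3.1]{G}. Its proof is in Section 5.

\begin{thm}\label{thm:position}
Let $\phi\in(-\pi,\pi)$ and let $1,k_1,k_2,k_3$ be linearly independent over $\QQ$. There is a set $M\subset\NN$ of density one such that, for every $a\in C^\infty(\TT^3)$,
\begin{align}
\lim_{\substack{j\to\infty\\ j\in M}}\langle a\,g_{\lambda_j},g_{\lambda_j}\rangle=\frac1{8\pi^3}\int_{\TT^3}a(x)\,dx .
\end{align}
\end{thm}

The second is the main result, \cite[Theorem 3.2]{G}, with the Diophantine hypothesis removed and the localised mass made explicit. Its proof is in Section 6.

\begin{thm}\label{thm:momentum}
Let $\phi\in(-\pi,\pi)$, let $1,k_1,k_2,k_3$ be linearly independent over $\QQ$, and let $0<\epsilon<1$. There is a set $M_\epsilon\subset\NN$ of density at least $1-\epsilon$ with the following property. Every increasing sequence in $M_\epsilon$ has a subsequence $(j_r)$ such that, for every $a\in C^\infty(S^*\TT^3)$,
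\begin{align}\label{eq:limit}
\lim_{r\to\infty}\langle\Op(a)g_{\lambda_{j_r}},g_{\lambda_{j_r}}\rangle=\frac1{\vol(S^*\TT^3)}\int_{S^*\TT^3}a(x,\omega)\,dx\,d\mu(\omega).
\end{align}
Here $\mu$ is a positive measure on $S^2$ of total mass $4\pi$, and a proportion at least $\epsilon/4$ of this mass is carried by a single point.
\end{thm}

\section{Truncation}

For $L>0$ let
\begin{align}
T_j(L)=\sum_{\xi\,:\,|n(\xi)-\lambda_j|\geq L}u_j(\xi)^2
\end{align}
be the mass lost on truncating $g_{\lambda_j}$ to energies within $L$ of $\lambda_j$. This is a nonincreasing function of $L$. The tails of eigenfunctions with nearby eigenvalues all correlate with one fixed vector, so orthogonality limits their total mass.

\begin{lem}\label{lem:bessel}
For all $t\in\RR$ and $L>0$,
\begin{align}
\sum_{j\,:\,|\lambda_j-t|\leq L/3}T_j(L)\leq9 .
\end{align}
\end{lem}

\begin{proof}
Let $S=\{\xi:|n(\xi)-t|\geq2L/3\}$. Define a nonzero vector $h\in\ell^2(\ZZ^3)$ by $h(\xi)=1/(n(\xi)-t)$ on $S$ and $h=0$ elsewhere. Suppose that $|\lambda_j-t|\leq L/3$. Then $S$ contains every $\xi$ counted in $T_j(L)$, and for $\xi\in S$,
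\begin{align}
\frac{h(\xi)}{v_j(\xi)}=1+\frac{t-\lambda_j}{n(\xi)-t}\in\Big[\frac12,\frac32\Big].
\end{align}
Thus $\langle v_j,h\rangle\geq\frac12\|\one_Sv_j\|_2^2\geq\frac13\|\one_Sv_j\|_2\,\|h\|_2$. Dividing by $\|v_j\|_2\|h\|_2$ and squaring gives
\begin{align}
T_j(L)\leq\|\one_Su_j\|_2^2\leq9\,\frac{\langle u_j,h\rangle^2}{\|h\|_2^2}.
\end{align}
Now sum over $j$ and apply Bessel's inequality.
\end{proof}

\begin{cor}\label{cor:M}
There is a set $M\subset\NN$ of density one such that, for every fixed $L>0$, we have $T_j(L)\to0$ as $j\to\infty$ in $M$.
\end{cor}

\begin{proof}
Put $M=\{j:T_j(j^{-1/9})\leq j^{-1/9}\}$. The convergence holds by monotonicity of $T_j$. The eigenvalues $\lambda_1,\dots,\lambda_J$ lie in $[0,n_J]$, and since $n_J\ll J^{2/3}$ this range is covered by $O(J^{7/9})$ intervals of length $\frac23J^{-1/9}$. Lemma \ref{lem:bessel} gives
\begin{align}
\sum_{j\leq J}T_j(J^{-1/9})\ll J^{7/9}.
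\end{align}
Each $j\leq J$ outside $M$ contributes $T_j(J^{-1/9})\geq T_j(j^{-1/9})>J^{-1/9}$ to this sum, so there are $O(J^{8/9})$ such $j$.
\end{proof}

\section{Equidistribution in Position Space}

The distribution of momentum directions in the state $g_{\lambda_j}$ is the probability measure
\begin{align}
\nu_j=\sum_{\xi\in\ZZ^3}u_j(\xi)^2\,\delta_{\omega_\xi}
\end{align}
on $S^2$. Along the set $M$ of Corollary \ref{cor:M} it determines all matrix elements asymptotically.

\begin{prop}\label{prop:product}
For every $a\in C^\infty(S^*\TT^3)$, as $j\to\infty$ in $M$,
\begin{align}\label{eq:product}
\langle\Op(a)g_{\lambda_j},g_{\lambda_j}\rangle=\frac1{8\pi^3}\int_{S^*\TT^3}a(x,\omega)\,dx\,d\nu_j(\omega)+o(1).
\end{align}
\end{prop}

\begin{proof}
Write $a(x,\omega)=\sum_{\zeta\in\ZZ^3}a_\zeta(\omega)\e^{\ii\langle\zeta,x\rangle}$. Smoothness gives $\sum_\zeta\|a_\zeta\|_\infty<\infty$. The quantisation of the $\zeta$th term has norm at most $\|a_\zeta\|_\infty$, so the corresponding series for $\Op(a)$ converges in operator norm. By \eqref{eq:g} and Parseval's identity,
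\begin{align}\label{eq:expand}
\langle\Op(a)g_{\lambda_j},g_{\lambda_j}\rangle=\sum_{\zeta\in\ZZ^3}\e^{\ii\langle\zeta,x_0\rangle}\sum_{\xi\in\ZZ^3}a_\zeta(\omega_\xi)\,u_j(\xi)\,u_j(\xi+\zeta).
\end{align}
The term $\zeta=0$ equals $\int a_0\,d\nu_j$, which is the main term in \eqref{eq:product}.

Fix $\zeta\neq0$. By \eqref{eq:sep}, for each $\xi$ at least one of $n(\xi)$ and $n(\xi+\zeta)$ is at distance $d_\zeta/2$ or more from $\lambda_j$. Applying Cauchy-Schwarz to the two cases separately gives
\begin{align}
\sum_{\xi\in\ZZ^3}|u_j(\xi)\,u_j(\xi+\zeta)|\leq2\,T_j(d_\zeta/2)^{1/2},
\end{align}
which tends to zero along $M$. Since the $\zeta$th term of \eqref{eq:expand} is bounded by $\|a_\zeta\|_\infty$ for all $j$, dominated convergence shows that the sum over $\zeta\neq0$ is $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:position}]
Apply Proposition \ref{prop:product} to a symbol independent of $\omega$, for which $\Op(a)$ is multiplication by $a$.
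\end{proof}

\section{Localisation in Momentum Space}

It remains to show that most $\nu_j$ have a large atom. Let
\begin{align}
p_j=\max_{\xi\in\ZZ^3}u_j(\xi)^2=\frac{\|v_j\|_\infty^2}{\|v_j\|_2^2}.
\end{align}
The next lemma says that $p_j$ cannot be small at two nearby indices. It takes the place of the pair correlation theorem.

\begin{lem}\label{lem:pair}
For all $i\neq j$,
\begin{align}
\max(p_i,p_j)\geq\frac1{4|i-j|}.
\end{align}
\end{lem}

\begin{proof}
We may assume $i<j$. Put $z=v_i-v_j$. By the first identity in \eqref{eq:key}, $z$ belongs to $\ell^1(\ZZ^3)$, and $z(\xi)>0$ exactly when $\lambda_i<n(\xi)<\lambda_j$. Since the $n(\xi)$ are distinct, \eqref{eq:interlace} shows that there are exactly $j-i$ such $\xi$. By the second identity in \eqref{eq:key} the entries of $z$ sum to zero, so
\begin{align}
\|z\|_1=2\sum_{\xi\,:\,z(\xi)>0}z(\xi)\leq2(j-i)\|z\|_\infty .
\end{align}
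As $v_i$ and $v_j$ are orthogonal, it follows that
\begin{align}
\|v_i\|_2^2+\|v_j\|_2^2=\|z\|_2^2\leq\|z\|_1\|z\|_\infty
&\leq2(j-i)\|z\|_\infty^2\nonumber\\
&\leq4(j-i)\big(\|v_i\|_\infty^2+\|v_j\|_\infty^2\big)\\
&\leq4(j-i)\max(p_i,p_j)\big(\|v_i\|_2^2+\|v_j\|_2^2\big).\nonumber
\end{align}
Dividing by $\|v_i\|_2^2+\|v_j\|_2^2$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:momentum}]
Let $K=\lceil1/\epsilon\rceil$ and divide $\NN$ into blocks of $K$ consecutive integers. From each block delete one index $i$ at which $p_i$ is smallest. Every other index $j$ of that block has $|i-j|\leq K-1<1/\epsilon$, so Lemma \ref{lem:pair} gives
\begin{align}
p_j=\max(p_i,p_j)\geq\epsilon/4 .
\end{align}
Let $M_\epsilon$ consist of the undeleted indices that lie in $M$. Since $M$ has density one, $M_\epsilon$ has density $1-1/K\geq1-\epsilon$. For each $j\in M_\epsilon$ there is a point $\theta_j\in S^2$ with
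\begin{align}\label{eq:atom}
\nu_j\geq\frac\epsilon4\,\delta_{\theta_j}.
\end{align}

Since $S^2$ is compact, any increasing sequence in $M_\epsilon$ has a subsequence $(j_r)$ along which $\theta_{j_r}$ converges to a point $\theta$ and $\nu_{j_r}$ converges weakly to a probability measure $\nu$. Testing \eqref{eq:atom} against nonnegative continuous functions and passing to the limit gives $\nu\geq\frac\epsilon4\delta_\theta$. Finally, Proposition \ref{prop:product} yields \eqref{eq:limit} with $\mu=4\pi\nu$.
\end{proof}

\end{document}
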